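# Federated Learning over Wireless Device-to-Device Networks with Unknown Channels: Protocols and Fundamental Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over-the-air computation (AirComp) promises federated learning (FL) at a communication cost that does not grow with the number $K$ of devices. The promise rests on channel knowledge, which is usually granted for free. This paper determines how much of it survives when all channel knowledge must be acquired over the air, in a reciprocal Rayleigh fading network with coherence length $N$ and signal-to-noise ratio (SNR) $P$. First, we prove a converse for arbitrary interactive protocols. With a single-antenna parameter server, exact averaging is limited to $O((NP/K)\log K)$ bits per channel use, which is tight up to the logarithm for large $K$. Next, we show that device-to-device (D2D) links remove this limit. Every connected unit-disk network, including the complete graph, averages at rate $\Omega(1/\log^2K)$, even when $N=2$ and $P=1$. Finally, we show that the averaging capacity of a network equals its best convergence exponent for smooth strongly convex learning. Thus, once channel acquisition is counted, D2D learning outperforms server-based learning by a factor almost linear in $K$.

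## I. Introduction

In *federated learning (FL)*, $K$ devices train a shared model on data that they keep locally, and the basic communication step is an average of local vectors. *Over-the-air computation (AirComp)* performs this step by letting signals add up in the wireless channel. It can be deployed around a parameter server (PS) or over a *device-to-device (D2D)* network. The latter is commonly viewed as a fallback for situations in which no PS is available.

Signals add up correctly only if each transmitter compensates for its channel. Channels change from block to block and have to be learned with the same time and energy that carry the data. Each estimation error is small, but $K$ of them accumulate. This raises a question that no analysis of a particular algorithm can settle: how fast can a wireless network learn a model when it must also learn its channels, and which topologies allow it to scale?

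### A. Related Work

AirComp-based FL in *star topologies* was developed in [2], [3]. Xing, Simeone and Bi [1] introduced digital and analog protocols for *D2D topologies* under block fading and a per-block energy constraint, and bounded their convergence in terms of the spectral gap. Their protocol obtains channel gains from pilots by reciprocity, while their analysis treats these gains as exact. We keep their channel model and remove this idealization. Schemes that need no channel knowledge at the transmitters appear in [4], [5], and [6] surveys the area.

The *information theory of computation* over Gaussian networks includes compute-and-forward [7], approximate capacities for networks without broadcast interference [8], [9], and degrees of freedom of multi-antenna AirComp [10]. These works assume known channels, in which case a star can compute sums at a rate independent of $K$. Wired all-reduce is treated in [11].

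The effect of *channel uncertainty* on specific computation schemes was studied in [12], [13]. Such analyses leave open whether better codes or adaptive training can avoid the loss. For message transmission, finite coherence is known to limit the number of useful simultaneous users [14] and the gain from cooperation [15]. To our knowledge, there is no earlier converse for computation that covers arbitrary interactive training. We also know of no earlier scheme that computes exact sums among $K$ mutually interfering devices in polylogarithmic time per bit with bounded coherence length and power.

Several of our ingredients are known. Training an effective channel with simultaneous pilots is used in [16], [17]. Linear codes for sums go back to [18], and modulo reduction of a superposition is used in [7], [19]. The scheduling in Theorem 4.1(b) adapts the Decay idea of [20]. The converse uses the classical innovations form of the Gaussian likelihood ratio [21].

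### B. Main Contributions

1) We bound the total information that a server can draw from its devices, under any interactive protocol (Lemma 5.1). This determines the averaging capacity of large stars, and of every tree, up to logarithmic factors.

2) We give a protocol in which groups of devices act as one receiver without ever decoding or exchanging their observations. It attains rate $\Omega(1/\log^2K)$ on every connected unit-disk graph (Theorem 4.1).

3) We prove that the optimal convergence exponent of FL equals the averaging capacity (Theorem 6.1).

4) We show that uncoded analog transmission is optimal on a star, up to a logarithmic factor, over a wide range of smaller communication budgets (Theorem 6.2).

Section II gives the model and Section III the protocols. Sections IV and V contain the achievable rates and the converse, Section VI the consequences for learning, and Section VII the conclusions.

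### C. Notations

We write $\log$ for the base-2 logarithm. The letter $c$ denotes a positive universal constant that may change between occurrences. For a complex vector, $\langle\cdot\rangle$ reduces all real and imaginary parts modulo 1 to $[-\frac12,\frac12)$. We write $W_{-i}$ for all variables $W_k$ with $k\ne i$, and $(\cdot)^H$ for the conjugate transpose.

## II. System Model

There are $K\ge2$ single-antenna devices. The unblocked links form a connected undirected graph $\mathcal G$ with maximum degree $\Delta$, known to all devices. The neighbors of device $j$ form the set $\mathcal N_j$. We call $\mathcal G$ a *unit-disk graph* if the devices can be placed in the plane so that two are linked exactly when their distance is at most one.

### A. Learning Model

Device $i$ knows a local empirical risk $f_i:\mathbb R^d\to\mathbb R$. All devices seek the minimizer $\theta^*$ of
$$F(\theta)=\frac1K\sum_if_i(\theta),\qquad F^*=F(\theta^*).$$
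Local computation is unrestricted.

**Assumption 2.1.** For fixed positive constants $\mu\le L$, $L_2$ and $G$, each $f_i$ satisfies $\mu I\preceq\nabla^2f_i\preceq LI$ and $\|\nabla f_i(0)\|\le G$, and its Hessian is $L_2$-Lipschitz in spectral norm.

### B. Communication Model

Time is divided into blocks of $N\ge2$ channel uses. In channel use $t$, device $j$ receives
$$y_j[t]=\sum_{i\in\mathcal N_j}h_{ij}x_i[t]+z_j[t],\tag{1}$$
with independent noises $z_j[t]\sim\mathcal{CN}(0,1)$. The gains $h_{ij}=h_{ji}\sim\mathcal{CN}(0,\sigma_{ij}^2)$ are constant within a block and independent across links and blocks. The known variances satisfy $1\le\sigma_{ij}^2\le\rho$, where $\rho$ is the spread of the path losses.

Each device may spend energy at most $NP$ in every block, with $P\ge1$. **No device is told any gain $h_{ij}$.**

A *protocol* makes each $x_i[t]$ an arbitrary function of the data of device $i$, its past observations, and shared randomness $\omega$. This includes pilots, feedback, power control, and all analog or digital codes. Our protocols are half-duplex, while our converses also allow full-duplex devices.

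### C. Averaging Capacity

Let device $i$ hold an integer $w_i\in\{0,\dots,Q-1\}$. A *sum code* with $B$ blocks is a protocol after which every device outputs $\sum_iw_i$, except with a small error probability, for every choice of inputs. Its rate is $\log Q/(NB)$. The *averaging capacity* $C(\mathcal G)$ is the supremum of the rates achievable with vanishing error probability as $B\to\infty$.

A quantized gradient with $b$ bits per coordinate can be packed into one integer, leaving $\log K$ bits per coordinate for carries. Hence, for large $d$, about $d(b+\log K)/C(\mathcal G)$ channel uses suffice to emulate one exact iteration of centralized mini-batch gradient descent on quantized gradients.

## III. Analog and Digital Transmission Protocols

### A. Analog Transmission

The building block is a *stage* from a set $\mathcal T$ of transmitters to a disjoint set $\mathcal R$ of receivers, where each transmitter is linked to each receiver. Transmitter $i$ holds $s_i\in\mathbb C^{N-1}$, with all real and imaginary parts in $[-\frac12,\frac12]$. The stage lasts an even number $m$ of blocks.

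*1) Pooled pilot.* In the first channel use of each block, all receivers send $\sqrt{NP}$ simultaneously. Transmitter $i$ forms the minimum mean-square error (MMSE) estimate $\hat g_i$ of
$$g_i=\sum_{j\in\mathcal R}h_{ij}.$$
It calls the block *good* if $|\hat g_i|^2\ge|\mathcal R|/8$.

*2) Transmission.* In each of its first $m/2$ good blocks, transmitter $i$ uses the remaining $N-1$ channel uses to send
$$x_i=\lambda s_i/\hat g_i,\qquad\lambda^2=P|\mathcal R|/4.\tag{2}$$
Otherwise it is silent. Every entry of $x_i$ has squared magnitude at most $P$, so the energy constraint holds.

*3) Combining.* Receiver $j$ adds its $m$ received data vectors and multiplies the result by $2/(m\lambda)$. We call the outcome $r_j$ its *share*.

**Lemma 3.1.** *The shares satisfy*
$$\sum_{j\in\mathcal R}r_j=\sum_{i\in\mathcal T}\phi_is_i+e,\tag{3}$$
*where $\phi_i\in[0,1]$ and $\Pr(\phi_i\ne1)\le\exp(-m/8)$. Given the $\phi_i$ and everything before the stage, each entry of $e$ has mean zero and variance at most*
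$$\frac{16}{mP}\Big(1+\frac{|\mathcal T|}{N|\mathcal R|}\Big).\tag{4}$$

*Proof:* See Appendix A. ∎

**Remark 3.1.** No receiver learns the sum, and no individual gain is estimated when $|\mathcal R|>1$. The point of (4) is that it depends on the set sizes only through their ratio.

Several stages may run in parallel, provided that no link joins a transmitter of one to a receiver of another.

### B. Digital Transmission

Exact sums are obtained by chaining stages and decoding only at the end.

*1) Scheduling.* Split a group of $k\ge2$ devices into layers $\mathcal L_0,\dots,\mathcal L_J$, where $\mathcal L_0$ consists of a single root. Consecutive layers must be completely linked, with $|\mathcal L_\ell|\le\beta|\mathcal L_{\ell-1}|$.

*2) Transmission.* Device $i$ starts with a vector $q_i\in\mathbb C^{N-1}$. For $\ell=J,\dots,1$, run a stage from $\mathcal L_\ell$ to $\mathcal L_{\ell-1}$ with
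$$s_i=\langle q_i+r_i\rangle,\tag{5}$$
where $r_i$ is the share from the preceding stage and $r_i=0$ on $\mathcal L_J$. If all $\phi_i$ equal one, then (3) gives, at the root,
$$q_0+r_0\equiv\sum_iq_i+\sum_{\ell=1}^Je_\ell\pmod 1.\tag{6}$$
The vectors $q_i$ are taken from a code that is additive modulo 1.

**Lemma 3.2.** *The root can compute the sum of the group's integers, with vanishing error probability, at rate*
$$\frac{c}{J\big(\log k+\frac JP(1+\frac\beta N)\big)}.\tag{7}$$

*Proof:* See Appendix B. ∎

## IV. Achievable Rates

**Theorem 4.1 (Averaging over D2D Networks).** *Let $N\ge2$ and $P\ge1$.*

*(a) Every connected unit-disk graph, and in particular the complete graph, satisfies*
$$C(\mathcal G)\ge\frac{c}{\lceil\log_NK\rceil\,\log K}.\tag{8}$$

*(b) Every connected graph satisfies*
$$C(\mathcal G)\ge\frac{c}{s\,\big(\log(2\Delta)+\Delta/(NP)\big)},\tag{9}$$
*with $s=\log^2(2\Delta)$. For trees one may take $s=1$.*

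*Proof:* See Appendix C. ∎

**Remark 4.1.** On the complete graph, the digital schedule of [1] needs $K$ slots per iteration. By (8), exact global averaging takes $O(\log^2K)$ channel uses per bit, with channel acquisition included. For $N=2$ the protocol has peak power $2P$, so it does not rely on saving energy for rare strong pilots.

## V. Converse Analysis

Let $\mathcal H$ be a set of $r\ge1$ devices, called hubs. Let $\mathcal C_1,\dots,\mathcal C_n$ be distinct connected components of $\mathcal G-\mathcal H$, each joined to $\mathcal H$ by at most $D$ links. For a star, $r=D=1$ and $n=K-1$.

**Lemma 5.1.** *Let $\mathcal C_1,\dots,\mathcal C_n$ hold independent data $W_1,\dots,W_n$, and let all other data be fixed. Let $Y$ be everything observed outside these components during $B$ blocks. For every protocol, in nats,*
$$\sum_{i=1}^nI(W_i;Y\mid W_{-i},\omega)\le NB\,\Gamma,\qquad\Gamma=5\rho D^2r\,NP\,\ln\Big(\mathrm e+\frac n{rN}\Big).\tag{10}$$
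*This holds even if the devices outside the components cooperate freely.*

*Proof:* See Appendix D. ∎

Each term in (10) is conditioned on the data of all other components. With known channels, this would allow all interference to be subtracted, and the left side could grow linearly in $n$. With unknown channels, every transmission leaves a residue that even this side information cannot remove.

**Theorem 5.1 (Limit of Server-Based Averaging).** *In the above setting,*
$$C(\mathcal G)\le5\rho D^2\,\frac{rNP}{n}\,\log\Big(\mathrm e+\frac n{rN}\Big).\tag{11}$$
*In particular, every tree with $\Delta\ge NP\log(2\Delta)$, including the star with $\Delta=K-1$, satisfies*
$$c\,\frac{NP}\Delta\le C(\mathcal G)\le5\rho\,\frac{NP}\Delta\log\Big(\mathrm e+\frac\Delta N\Big).\tag{12}$$

*Proof:* Give one device in each component an independent uniform integer, and give all other devices zero. A hub that knows the sum and $W_{-i}$ knows $W_i$. By Fano's inequality, each term in (10) is at least $(1-o(1))\ln Q-\ln2$, which proves (11). For a tree, let $\mathcal H$ be one device of degree $\Delta$, and combine (11) with (9). ∎

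**Remark 5.1.** Adding the D2D links to a star, with nothing else changed, multiplies its capacity by at least
$$\frac{cK}{\rho NP\log^3K}.$$
A server with a fixed number $r$ of antennas is covered by (11) with $D=r$. A server with a larger energy budget is covered by increasing $P$. It needs power nearly linear in $K/N$ to match the D2D network.

**Remark 5.2.** The ordinary cut-set bound around one device, with all gains revealed, gives $C(\mathcal G)\le\log(1+\rho\Delta P)$. Together with (9) and (11), this shows that every tree has capacity $\min\{1,NP/\Delta\}$, up to a factor $\rho$ and powers of $\log(2\Delta P)$. It also shows that no graph of maximum degree $\Delta$ is worse by more than such factors.

### A. Illustration

The table covers the topologies considered in [1], for fixed $P$ and $\rho$ and up to constant factors.

| Topology | Achievable rate | Upper bound |
|---|---|---|
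| Chain, grid, torus | $1$ | $1$ |
| Complete graph | $1/(\lceil\log_NK\rceil\log K)$ | $\log K$ |
| Star, $K\ge N\log K$ | $N/K$ | $(N/K)\log K$ |

The spectral gap does not predict this ordering. A long chain mixes more slowly than a star, yet it has a much larger capacity. Capacity measures throughput, so it does not include the start-up delay of multi-hop routes.

## VI. Convergence Analysis

Call an exponent $E$ *achievable* if there are protocols with $B\to\infty$ blocks whose outputs satisfy
$$\max_j\,F(\hat\theta_j)-F^*\le2^{-2E\,NB/d}\tag{13}$$
with probability tending to one, uniformly over all losses obeying Assumption 2.1.

**Theorem 6.1 (Optimal Convergence Exponent).** *For every connected graph, the supremum of the achievable exponents is $C(\mathcal G)$.*

*Proof:* See Appendix E. ∎

The bounds of Sections IV and V are therefore bounds on the speed of learning itself. Theorem 6.1 concerns high accuracy at fixed $d$ and $K$. The next result concerns smaller budgets, of $\nu$ channel uses per model coordinate.

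**Theorem 6.2 (Optimality of Analog Transmission).** *Consider a star, with $d\ge N$ and losses $f_i(\theta)=\frac12\|\theta-w_i\|^2$, where $w_i\in[-1,1]^d$. Let $\mathcal E(\nu)$ be the least worst-case expected optimality gap at the server after at most $\nu d$ channel uses. There is a universal constant $c_1$ such that, whenever*
$$c_1\log K\le\nu\le\frac K{c_1\rho NP\log K},$$
*we have*
$$\frac d{c_1\rho\,K\nu NP\log K}\le\mathcal E(\nu)\le\frac{c_1d}{K\nu NP}.\tag{14}$$
*The upper bound is attained by uncoded stages.*

*Proof:* See Appendix F. ∎

**Remark 6.1.** Learning on a star thus has two phases. Until $\nu$ reaches about $K/(NP)$, the optimality gap decays only as $1/\nu$, and neither coding nor interaction improves on analog transmission by more than a logarithmic factor. Beyond that point, coding makes exponential decay possible. This agrees qualitatively with the experiments of [1], which favor analog transmission for small budgets and digital transmission for large ones.

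## VII. Conclusions

When channel acquisition is counted, a server of fixed power and size can effectively aggregate only about $NP$ devices at a time, whatever the protocol. A D2D network avoids this limit by pooling pilots and forwarding modulo shares, and it does so in every unit-disk topology.

Three issues remain open. Our upper and lower bounds differ by logarithmic factors. For graphs that have large degree but are neither trees nor geometric, such as dense expanders, we have determined only the worst case over all graphs of that degree. Finally, the protocols assume synchronization and exact reciprocity, as does the channel model.

## Appendix A: Proof of Lemma 3.1

In each block, $g_i$ is circular Gaussian with variance $v_i\ge|\mathcal R|$, and transmitter $i$ observes $\sqrt{NP}g_i$ in unit noise. The estimation error $g_i-\hat g_i$ is independent of $\hat g_i$ and has variance
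$$\frac{v_i}{1+v_iNP}\le\frac1{NP}\le\frac12.$$
Thus $\hat g_i$ has variance at least $|\mathcal R|/2$, and a block is good with probability at least $\exp(-1/4)>3/4$.

Let $\phi_i$ be the number of blocks in which $i$ transmits, divided by $m/2$. Blocks are independent, so Hoeffding's inequality gives $\Pr(\phi_i\ne1)\le\exp(-m/8)$.

By reciprocity, the received data vectors in one block add up to $\sum_ig_ix_i+\sum_jz_j$. Using (2), we obtain (3) with
$$e=\frac2{m\lambda}\sum_{\text{blocks}}\Big(\sum_{i\in\mathcal T}(g_i-\hat g_i)x_i+\sum_{j\in\mathcal R}z_j\Big).$$
Different transmitters involve different links and different pilot noises. Hence, given the past and all estimates, the terms of this sum are independent and centered. Each entry of $e$ has variance at most
$$\frac4{m^2\lambda^2}\Big(m|\mathcal T|\,\frac P{NP}+m|\mathcal R|\Big),$$
which equals (4). ∎

## Appendix B: Proof of Lemma 3.2

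*The code.* Let $\alpha$ be uniform on $[0,1)^n$, and let $a$ be a nonzero integer. Modulo 1, the coordinates of $a\alpha$ are independent and uniform. The probability that at least $0.8n$ of them lie within $1/8$ of an integer is at most $2^n4^{-0.8n}=2^{-0.6n}$. By a union bound, we can fix an $\alpha$ for which this happens for no $a$ with $1\le a\le2^{n/2}$.

Say that an integer $S$ *fits* a vector $u\in\mathbb R^n$ if $S\alpha$ and $u$ are within $1/16$ of each other, modulo 1, in at least $0.9n$ coordinates. By the choice of $\alpha$, at most one $S\in[0,2^{n/2}]$ fits any given $u$.

*Transmission.* Put $n=2(N-1)U$ and $Q=\lfloor2^{n/2}/k\rfloor$. Device $i$ splits $w_i\alpha$ into $U$ vectors in $\mathbb C^{N-1}$ and uses them as $q_i$ in $U$ runs of (5). The root collects the values $q_0+r_0$ and outputs the integer that fits them.

By Lemma 3.1, the errors $e_\ell$ in one run are martingale differences. Each real coordinate of their sum therefore has second moment at most
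$$V=\frac{16J}{mP}\Big(1+\frac\beta N\Big).$$
Choose the least even $m$ with $256V\le1/40$ and $k\exp(-m/8)\le1/40$. Then $m=O\big(\log k+\frac JP(1+\frac\beta N)\big)$.

By (6) and Chebyshev's inequality, each coordinate at the root is within $1/16$ of the corresponding coordinate of $(\sum_iw_i)\alpha$, modulo 1, with probability at least $19/20$. Given the inputs, the runs are independent. Hence $\sum_iw_i$ fits with probability tending to one as $U\to\infty$.

The code takes $UJmN$ channel uses. Its rate tends to $(N-1)/(JmN)\ge1/(2Jm)$, which gives (7). ∎

## Appendix C: Proof of Theorem 4.1

Fix a root, and define the *depth* of a device as its distance from the root. Links join only equal or consecutive depths.

We use pipelining in the standard way. The inputs are written with many digits in a large base, and different depths work on different digits. We take the number of digits much larger than $K$ and then let the base grow. The start-up delay and the $\log K$ extra bits needed for each partial sum are then negligible, and the error probability vanishes.

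*Step 1: Broadcasting at a constant rate.* Depths take turns modulo 3. All devices at an active depth send the same binary codeword, with symbols $0$ and $\sqrt P$. A device at the next depth hears only these transmitters. Its observation is $\mathcal{CN}(0,1)$ for the first symbol and circular Gaussian with variance at least 2 for the second.

The test $|y|^2>1$ errs with probability at most $\max\{\mathrm e^{-1},1-\mathrm e^{-1/2}\}<0.4$ for either symbol. We interleave $N$ codewords so that each has one symbol per block. After local randomization, every receiver then sees a memoryless binary symmetric channel with crossover probability $0.4$. So the root can broadcast at a universal constant rate, and it suffices to deliver the sum to the root.

*Step 2: Part (b).* Call the neighbors of a device at the preceding depth its *parents*. We first find $O(\log^2(2\Delta))$ sets of devices such that every non-root device has exactly one parent in at least one set.

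For each $a=1,\dots,\lceil\log\Delta\rceil+1$, draw $R$ independent sets, each containing every device independently with probability $2^{-a}$. For a device with $p$ parents, some $a$ satisfies $1/4<p2^{-a}\le1/2$. A set drawn with this $a$ contains exactly one of its parents with probability
$$p2^{-a}(1-2^{-a})^{p-1}\ge1/8.$$
The device therefore fails with probability at most $(7/8)^R$. Its failure is independent of those of all devices with which it shares no parent, which leaves at most $\Delta^2$ others.

The local lemma [22] states that all bad events can be avoided if each has probability at most $\pi$, each is mutually independent of all but $t$ others, and $\mathrm e\pi(t+1)\le1$. Hence $R=O(\log(2\Delta))$ suffices. In a tree, the single set of all devices suffices.

Assign each non-root device to one such set and to its unique parent in that set. Use one phase for each set and each residue of the parent's depth modulo 3. In a phase, the receivers are the members of the set at these depths, and the transmitters are the devices assigned to them through this set. Every transmitter is then linked to exactly one receiver, so the resulting stars run in parallel.

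Apply Lemma 3.2 to each star with the common parameters $J=1$, $\beta=\Delta$ and $k=\Delta+1$. Each device adds the sums it has decoded to its own input and forwards the result. There are $O(s)$ phases, which proves (9).

*Step 3: Part (a).* Tile the plane with squares of side $1/\sqrt2$. The devices in one square form a clique. Color the squares periodically with $3\times3$ colors, so that no link joins two different squares of the same color.

Split each clique into layers of sizes $1,N,N^2,\dots$, with the last layer possibly incomplete. This takes $J\le\lceil\log_NK\rceil$ stages with $\beta=N$. Since $J=O(\log K)$ and $P\ge1$, Lemma 3.2 delivers the sum of each square to its root at rate $c/(\lceil\log_NK\rceil\log K)$. The nine colors take turns.

Now keep these roots and, for every pair of squares joined by a link, the two ends of one such link. A square is joined to at most 24 others, so at most 25 devices are kept in each square. The kept devices induce a connected graph of degree at most $625$. By Step 2, they can add the sums of the squares at a constant rate while the other devices are silent. Step 1 broadcasts the result. Adding the three durations proves (8). ∎

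## Appendix D: Proof of Lemma 5.1

We first record an identity that accounts for adaptivity.

**Lemma D.1.** *Let $h\sim\mathcal{CN}(0,\Lambda)$, and observe in sequence*
$$o_k=a_k^Th+b_k+n_k,$$
*where the noises $n_k\sim\mathcal{CN}(0,s_k)$, $s_k>0$, are independent of each other and of $h$, and $(a_k,b_k)$ is a function of $o_1,\dots,o_{k-1}$. Let $\mathsf P$ be the law of $o$. Let $\mathsf Q$ be its law when the terms $b_k$ are deleted and the functions $a_k$ are kept. Then*
$$\mathrm{KL}(\mathsf P\|\mathsf Q)=\mathbb E_{\mathsf P}\big[b^H\Sigma^{-1}b\big],\qquad\Sigma=\operatorname{diag}(s_k)+A\Lambda A^H,$$
*where $A$ has rows $a_k^T$.*

*Proof:* At a fixed point $o$, the quantities $A$ and $b$ are constants. Integrating out $h$ shows that the densities of $\mathsf P$ and $\mathsf Q$ at $o$ are those of $\mathcal{CN}(b,\Sigma)$ and $\mathcal{CN}(0,\Sigma)$, with $A$ and $b$ frozen at these values. The same holds for every prefix of $o$.

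Let $\Sigma=TT^H$ be the Cholesky factorization. Row $k$ of $T$ and of $T^{-1}$ depends only on $a_1,\dots,a_k$. Given the past, $o_k$ is therefore Gaussian under both laws, with the same variance $T_{kk}^2$ and with means that differ by $T_{kk}(T^{-1}b)_k$. The chain rule gives $\mathrm{KL}(\mathsf P\|\mathsf Q)=\sum_k\mathbb E_{\mathsf P}|(T^{-1}b)_k|^2$. ∎

*Step 1: Side information.* Let $E_i$ be the set of links between $\mathcal C_i$ and $\mathcal H$, and let $E=\bigcup_iE_i$. For a link $e\in E$, write $x_e$ for the signal of its endpoint in a component.

A device in a component has at most $D$ links in $E$. Split its noise into independent terms $z_e\sim\mathcal{CN}(0,1/D)$, one for each such link, and an independent remainder. For a link $e$ with hub $j$, and for each hub $j$, define
$$v_e[t]=h_ex_j[t]+z_e[t],\qquad\tilde y_j[t]=\sum_{e\in E,\;e\ni j}h_ex_e[t]+z_j[t].$$

Let $\xi$ consist of $\omega$, all gains of links outside $E$, and all noises other than the $z_e$ and the hub noises $z_j$. Given $\xi$, the following hold:

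- The signals of devices outside the components are causal functions of $(\tilde y_j)_j$, and $Y$ is a function of $(\tilde y_j)_j$.
- The signals in $\mathcal C_k$ are causal functions of $W_k$ and $(v_e)_{e\in E_k}$.

Fix $i$, and put
$$\xi_i=\big(\xi,\;W_{-i},\;(h_e,z_e)_{e\in E_i}\big),\qquad O_i=\big((\tilde y_j)_j,\;(v_e)_{e\in E\setminus E_i}\big),$$
where both include all blocks. Since $\xi_i$ is independent of $W_i$,
$$I(W_i;Y\mid W_{-i},\omega)\le I(W_i;O_i\mid\xi_i)\le\mathbb E\,\mathrm{KL}(\mathsf P\|\mathsf Q).\tag{15}$$
Here $\mathsf P$ is the law of $O_i$ given $(W_i,\xi_i)$. For $\mathsf Q$ we take the law of $O_i$ given $\xi_i$ when the contributions
$$u_{ij}=\sum_{e\in E_i,\;e\ni j}h_ex_e$$
are deleted from the $\tilde y_j$. This law does not depend on $W_i$, as the second inequality in (15) requires.

*Step 2: The divergence.* Given $(W_i,\xi_i)$, all transmitted signals are causal functions of $O_i$. So Lemma D.1 applies, with $h$ the vector of gains on $E\setminus E_i$ in all blocks. The vector $b$ equals $u_{ij}$ on the coordinates of $\tilde y_j$ and is zero elsewhere.

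The matrix $\Sigma$ is block diagonal, with one part for each fading block and hub. Fix one of each, and regard signals as vectors in $\mathbb C^N$. The $\tilde y_j$ part of $\Sigma^{-1}$ is the inverse of the Schur complement
$$S_{ij}=I+\sum_{e\in E\setminus E_i,\;e\ni j}\frac{x_ex_e^H}{\sigma_e^{-2}+D\|x_j\|^2}.$$
Indeed, with the signals frozen, $(\sigma_e^{-2}+D\|x_j\|^2)^{-1}$ is the variance of $h_e$ given $v_e$. By the energy constraint, this variance is at least $\gamma=1/(1+DNP)$. Therefore
$$I(W_i;Y\mid W_{-i},\omega)\le\sum_{\text{blocks}}\sum_{j\in\mathcal H}\mathbb E\big[u_{ij}^HS_{ij}^{-1}u_{ij}\big].\tag{16}$$
For every $i$, the expectation is over the actual run of the protocol.

*Step 3: Summing over components.* Define
$$S_j=I+\gamma\sum_{e\in E,\;e\ni j}x_ex_e^H,\qquad p_e=x_e^HS_j^{-1}x_e\quad(e\ni j).$$
The links of $E_i$ contribute at most $\gamma DNP\,I\preceq I$ to $S_j$. Hence $S_j\preceq S_{ij}+I\preceq2S_{ij}$. By Cauchy–Schwarz,
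$$u_{ij}^HS_{ij}^{-1}u_{ij}\le2D\sum_{e\in E_i,\;e\ni j}|h_e|^2p_e.\tag{17}$$
For every realization,
$$p_e\le NP,\qquad\sum_{e\ni j}p_e=\frac{\operatorname{Tr}(I-S_j^{-1})}\gamma\le N(1+DNP)\le\tfrac32DN^2P.$$

The variable $\eta_e=|h_e|^2/\sigma_e^2$ is standard exponential. For any $\tau>0$, we have $|h_e|^2\le\rho\tau+\rho(\eta_e-\tau)_+$ and $\mathbb E(\eta_e-\tau)_+=\mathrm e^{-\tau}$. Since $|E|\le nD$,
$$\mathbb E\sum_{e\in E}|h_e|^2p_e\le\rho\big(\tfrac32\tau rDN^2P+nDNP\,\mathrm e^{-\tau}\big).$$
Take $\tau=\ln(\mathrm e+n/(rN))$. Then $\tau\ge1$ and $n\mathrm e^{-\tau}\le rN$, so the right side is at most $\frac52\rho rDN^2P\tau$. Substituting into (16) and (17) proves (10). ∎

## Appendix E: Proof of Theorem 6.1

In this appendix, $O(\cdot)$ hides constants that depend on the network, on $d$, on the rate, and on the constants of Assumption 2.1.

*Converse.* Write each $w_i<q^d$ as a vector $a_i$ of $d$ digits in base $q$. Set
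$$f_i(\theta)=\frac\mu2\|\theta-\lambda a_i\|^2,\qquad\lambda=\frac G{\mu q\sqrt d}.$$
These losses satisfy Assumption 2.1, and $\theta^*=(\lambda/K)\sum_ia_i$. An optimality gap below $\mu\lambda^2/(8K^2)$ determines $\sum_ia_i$ by rounding, and hence $\sum_iw_i$. Under (13), this allows $d\log q=E\,NB-O(1)$. So $E\le C(\mathcal G)$.

*Reliable sums.* Fix $R<C(\mathcal G)$. We claim that $b$ bits can be summed in $b/R+O(1)$ channel uses with error probability $2^{-\Omega(b)}$, for all large $b$.

Take a sum code of rate above $R$, with alphabet size $Q_0$ and error probability at most $\delta$. Choose a prime $p\in(Q_0/2,Q_0]$. By the Gilbert–Varshamov bound, there are long linear codes over $\mathbb F_p$ with relative distance above $4\delta$ and rate at least $1-4\delta-1/\log p-o(1)$.

Each device encodes its base-$\lfloor p/K\rfloor$ digits with this code, and the symbols are summed by independent uses of the sum code. By Hoeffding's inequality, at most a fraction $2\delta$ of these uses fail, except with exponentially small probability. All devices then recover the digit sums. The rate loss vanishes as $\delta\to0$ and $Q_0\to\infty$, which proves the claim.

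*Approximate averages.* Suppose that local vectors in $\mathbb R^k$ have an average whose entries are known to be at most $A$ in magnitude. Each device rounds its vector to multiples of $\eta A$ and reduces the resulting integers modulo $q=\lceil2K(1/\eta+1)\rceil+1$. The sum of these integers has magnitude below $q/2$, so its residue determines it. All devices thus obtain the same estimate of the average, with error at most $\eta A$ per entry, by summing $k\log(1/\eta)+O(k)$ bits.

*The algorithm.* Let $\ell$ be a large integer. The devices maintain a common iterate $\theta$ and a bound $\varrho\ge\|\theta-\theta^*\|$, starting from $\theta=0$ and $\varrho=G/\mu$. Note that $\|\nabla F(\theta)\|\le L\varrho$.

1) Run gradient descent with step $1/L$ and gradient error at most $\mu\varrho/2$. Each step multiplies $\varrho$ by $1-\mu/(2L)$ and requires $O(1)$ bits. We use $O(\log\ell)$ channel uses per step, so that it fails with probability at most $\ell^{-2}$. After $O(\ell)$ steps, $\varrho\le2^{-\ell}$.

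2) Average the Hessians once, to spectral error $2^{-\ell}$, using $O(\ell)$ channel uses. The result $\hat H$ is within $(1+2L_2)2^{-\ell}$ of $\nabla^2F$ throughout the ball of radius $2^{-\ell}$ around $\theta^*$. For large $\ell$, we have $\|\hat H^{-1}\|\le2/\mu$.

3) Repeat $\ell$ times the update $\theta\leftarrow\theta-\hat H^{-1}\hat g$, where $\|\hat g-\nabla F(\theta)\|\le2^{-\ell}\varrho$. Each step takes $d\ell/R+O(1)$ channel uses. We have $\nabla F(\theta)=\bar H(\theta-\theta^*)$, where $\bar H$ is the average Hessian on the segment from $\theta^*$ to $\theta$. Hence each step multiplies $\varrho$ by at most $4(1+L_2)2^{-\ell}/\mu$.

The total is $d\ell^2/R+O(\ell\log\ell)$ channel uses, and the failure probability is $O(1/\ell)$. The final gap is at most $L\varrho^2/2\le2^{-2\ell^2+O(\ell)}$. Every $E<R$ is therefore achievable. ∎

## Appendix F: Proof of Theorem 6.2

Let $n=K-1$, and let $S$ be the sum of the vectors of the $n$ leaves. The server knows its own vector, so its output corresponds to an estimate $\hat S$ of $S$. The expected optimality gap is $d\epsilon/(2K^2)$, where $\epsilon=\mathbb E\|\hat S-S\|^2/d$.

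*Upper bound.* Run $\lceil d/(2(N-1))\rceil$ stages from the leaves to the server, with the $s_i$ formed from $w_i/2$. Since $d\ge N$, this takes at most $2md$ channel uses, so we may choose $m$ of order $\nu$. Lemma 3.1 gives
$$\epsilon\le\frac{64}{mP}\Big(1+\frac KN\Big)+K^2\exp(-m/8).$$
In the stated range, with $c_1$ large, the second term is at most 1, while $K\ge N$ and $K/(\nu NP)\ge1$. Hence $\epsilon=O(K/(\nu NP))$.

*Lower bound.* Let the leaves hold independent uniform vectors $W_i\in\{\pm1\}^d$. Put
$$I_i=I(W_i;Y\mid W_{-i},\omega),\qquad M_i=\mathbb E[W_i\mid Y,W_{-i},\omega].$$
The coordinates of $W_i$ are independent, so Pinsker's inequality applied to each of them gives $\mathbb E\|M_i\|^2\le2I_i$.

The vector $\hat S-(S-W_i)$ is a function of $(Y,W_{-i},\omega)$, and $W_i$ is uncorrelated with $S-W_i$. Therefore
$$\mathbb E[W_i^T\hat S]=\mathbb E\big[M_i^T(\hat S-S+W_i)\big]\le\sqrt{2I_id}\,(\sqrt\epsilon+1).\tag{18}$$

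Suppose that $\epsilon\le n/4$. Then $\mathbb E[S^T\hat S]\ge nd-d\sqrt{n\epsilon}\ge nd/2$. Summing (18) over $i$ and applying Cauchy–Schwarz yields
$$\sum_iI_i\ge\frac{nd}{8(\sqrt\epsilon+1)^2}\ge\frac{nd}{16(\epsilon+1)}.$$
Lemma 5.1 bounds the left side by $\nu d\,\Gamma$, where $1\le\Gamma=O(\rho NP\log K)$. So in all cases,
$$\epsilon\ge\min\Big\{\frac n4,\;\frac n{16\nu\Gamma}-1\Big\}.$$
In the stated range, $n/(16\nu\Gamma)\ge2$, so $\epsilon\ge n/(32\nu\Gamma)$. This proves (14). ∎
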